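\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\let\geq\geqslant
\let\leq\leqslant
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Pseudo-relativistic Pauli operators]{On essential self-adjointness for pseudo-relativistic Pauli operators in strong magnetic fields}
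\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the operator $\sqrt{(\sigma\cdot(p-A))^2+m^2}+V$ on $\R^3$, with a smooth magnetic field $B$ and no condition on $V$ at infinity. The Dirac operator is essentially self-adjoint in all such fields. We show that this is false for the square root, and we find the exact threshold. Essential self-adjointness holds for all locally bounded $V$ and all fields with $|B(x)|\leq b(|x|)$, $b$ nondecreasing, if and only if $\int^\infty dr/\log\log b(r)=\infty$. The sufficient condition takes the form of the completeness of a metric in which $\log\log|B|$ replaces the speed of light. As a consequence, Calder\'on's commutator estimate does not hold uniformly in the magnetic field for particles with spin.
\end{abstract}

\maketitle

\section{Introduction}\label{S:1}

This paper deals with the essential self-adjointness of the Hamiltonian of a relativistic spin $1/2$ particle with positive kinetic energy in an external electromagnetic field. Let $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ be the Pauli matrices, $p=-i\nabla$, $m\geq0$, and let $A\in C^\infty(\R^3,\R^3)$ be a vector potential with magnetic field $B=\nabla\times A$. In $L^2(\R^3)^2$ we set
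\begin{equation}\label{E:H}
D_A=\sigma\cdot(p-A),\qquad T_A=\sqrt{D_A^2+m^2},\qquad H=T_A+V .
\end{equation}
For a Hermitian potential $V\in L^2_{\rm loc}$, the operator $H$ is symmetric on $C_0^\infty(\R^3)^2$. We ask for which magnetic fields it is essentially self-adjoint regardless of the behavior of $V$ at infinity.

The kinetic energy $T_A$ is the modulus of the magnetic Dirac operator. It appears in the study of stability of relativistic matter, of heavy atoms, and of semi-relativistic quantum electrodynamics; see \cite{LSS,EFS,MS,KMS} and the references there. For the Dirac operator itself the question has a classical answer: every smooth magnetic field will do, because the particle does not move faster than light and so cannot reach infinity in finite time \cite{Ch1,Ch2,Th}. More generally, Chernoff \cite{Ch1} proved essential self-adjointness for symmetric first order systems whose speed of propagation at distance $r$ is at most $v(r)$, where
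\begin{equation}\label{E:Ch}
\int^\infty\frac{dr}{v(r)}=\infty .
\end{equation}
G.~Nenciu and I.~Nenciu \cite{NN} replaced \eqref{E:Ch} by the completeness of a metric built from the local velocities.

Since the classical Hamiltonian $\sqrt{(p-A)^2+m^2}+V$ also has velocities bounded by $1$, one expects square root Hamiltonians to behave in the same way. The known results point in this direction. For the Weyl quantized spinless Hamiltonian, under suitable conditions on $A$, W.~Ichinose \cite{Iw} allowed potentials that tend to $-\infty$ polynomially, and T.~Ichinose and W.~Ichinose \cite{II} allowed exponential rates; see the survey \cite{It}, where the analogy with the Dirac operator is stressed. For the spinless operator square root, Hiroshima, Ichinose and L\H{o}rinczi \cite{HIL} treated all $A\in L^2_{\rm loc}$ and $0\leq V\in L^2_{\rm loc}$. These results leave out the spin, and they impose lower bounds on $V$. With spin there is no diamagnetic inequality, and the commutator estimates that are uniform in $A$ (see, e.g., \cite{MS,KMS}) fall just short of controlling $[T_A,\chi]$ for a cut-off function $\chi$. As far as we know, it has remained open whether \eqref{E:H} shares the property of the Dirac operator.

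We show that it does not, and we determine exactly how fast the field may grow. The role of the speed of light is taken by
\begin{equation}\label{E:c}
c(x)=\log\log\Big(e^e+\sup_{|y-x|\leq1}|B(y)|\Big).
\end{equation}
Our first result (Theorem~\ref{T:1}i.) says that if the metric $ds=|dx|/c(x)$ is complete, then $H$ is essentially self-adjoint for every locally bounded $V$. Our second result (Theorem~\ref{T:1}ii.) says that whenever a nondecreasing function $b$ satisfies
\begin{equation}\label{E:conv}
\int^\infty\frac{dr}{\log\log b(r)}<\infty ,
\end{equation}
there are a smooth magnetic field with $|B(x)|\leq b(|x|)$ and a smooth electric potential for which $H$ is not essentially self-adjoint. Thus the bound $|B(x)|\leq\exp\exp(1+|x|)$ is sufficient, while $|B(x)|\leq\exp\exp(1+|x|^{1+\varepsilon})$ is not.

The double logarithm comes from operator theory. The function $x\mapsto|x|$ does not preserve bounded commutators \cite{Mc,Ka,Da}, and Aleksandrov and Peller \cite{AP} showed that the loss is the logarithm of the number of dyadic scales in the spectrum. Our Lemmas~\ref{L:1} and~\ref{L:5} are versions of their upper and lower estimates, and we include proofs. Once the commutator is under control, part i.\ follows the cut-off argument for first order operators in \cite{Th,NN}.

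The main work is in part ii. There we must show that the worst case of the abstract theory occurs for a two-component operator in flat space, and that it can be made to carry a probability current to infinity. A rapidly twisting magnetic field acts on $D_A$ like a large electric potential, which creates a whole sphere of momenta at zero energy. A weak modulation couples finitely many of these momenta and produces $2n$ energy levels, of both signs, in geometric progression. Each level has zero group velocity, but a suitable superposition of them moves under $|D_A|$ with speed of order $\log n$. The potential $V$ keeps the phases of this superposition locked, and the field needed is only exponentially large in $n$. That oscillating magnetic potentials produce zero order terms in the homogenization of Dirac operators is known; see \cite{BD} for two dimensions.

Section~\ref{S:2} contains the main theorem and its proof. In Section~\ref{S:3} we derive the integral test and the consequences for commutator estimates, and in Section~\ref{S:4} we treat some Hamiltonians of relativistic quantum mechanics.

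Two remarks are in order. First, the criterion is optimal within classes of fields defined by a growth bound. Completeness is not necessary for an individual pair $A,V$, as the case of bounded $V$ shows. Second, the electric potential in our counterexample is unbounded from below, and the construction is three-dimensional. We make no claim about the optimal condition for $V\geq0$, or in the plane.

\section{The main result}\label{S:2}

Scalar products are antilinear in the first argument, and $\cB_r(x)$ is the open ball of radius $r$ about $x$. Essential self-adjointness always refers to the domain $C_0^\infty(\R^3)^2$. We use the following facts from \cite{Ch1}. For smooth $A$ the operator $D_A$ is essentially self-adjoint. If $\varphi\in C_0^\infty$, then $e^{itD_A}\varphi$ is supported within distance $|t|$ of $\supp\varphi$, and it depends only on the values of $A$ in that region. In particular $C_0^\infty(\R^3)^2$ is a core for $T_A$.

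We call the metric $|dx|/c(x)$ complete if the distance $d(x)$ from $0$ to $x$ in this metric tends to infinity with $|x|$.

\begin{theorem}\label{T:1}
Let $m\geq0$, and let $H$ and $c$ be given by \eqref{E:H} and \eqref{E:c}.
\begin{itemize}
\item[i.] Let $A\in C^\infty(\R^3,\R^3)$ and assume that $|dx|/c(x)$ is complete. Let $V\in L^2_{\rm loc}$ take values in the Hermitian $2\times2$ matrices, and assume that $T_A+\one_\cK V$ is essentially self-adjoint for every compact $\cK\subset\R^3$. (This holds if $V\in L^\infty_{\rm loc}$.) Then $H$ is essentially self-adjoint.
\item[ii.] Let $b:[0,\infty)\to[e^e,\infty)$ be nondecreasing and satisfy \eqref{E:conv}. Then there exist $A\in C^\infty(\R^3,\R^3)$ and a real scalar $V\in C^\infty(\R^3)$, both supported in the half-cylinder $\{x_1^2+x_2^2\leq4,\ x_3\geq0\}$, such that
\[
|B(x)|\leq b(|x|)\qquad\text{for all }x\in\R^3,
\]
and $H$ is not essentially self-adjoint. In fact $\dim\ker(H^*+i)=\infty$.
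\end{itemize}
\end{theorem}

Changing $m$ changes $T_A$ by a bounded operator, which does not affect deficiency indices. We therefore take $m=1$ for part i.\ and $m=0$ for part ii. The first three lemmas concern part i., and in them $m=1$.

\begin{lemma}\label{L:1}
Let $A$ be smooth with $\|A\|_\infty\leq b$, where $b\geq e^e$. Then for real $\chi\in C_0^\infty(\R^3)$,
\begin{equation}\label{E:L1}
\|[T_A,\chi]\|\leq C\,\log\log b\,\big(\|\nabla\chi\|_\infty+\|\nabla^2\chi\|_\infty\big),
\end{equation}
with an absolute constant $C$.
\end{lemma}

\begin{proof}
Assume that the bracket in \eqref{E:L1} equals $1$. Write $D=D_A$, $T=T_A$, $X=[D,\chi]=-i\sigma\cdot\nabla\chi$ and $R_t=(1+t^2T^2)^{-1}$. Since $T\varphi=\frac2\pi\int_0^\infty T^2R_t\varphi\,dt$ for $\varphi\in C_0^\infty$, we have, as forms on $C_0^\infty$,
\[
[T,\chi]=\frac2\pi\int_0^\infty N_t\,dt,\qquad N_t=R_t[D^2,\chi]R_t=(DR_t)XR_t+R_tX(DR_t).
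\]
Let $J=\lceil\log_2b\rceil$ and $t_0=2^{-J}\leq1/b$. For $t\geq1$ we have $\|N_t\|\leq2t^{-4}$, which is integrable.

Consider $0<t\leq t_0$, and mark by a superscript $0$ the objects with $A=0$. With $s^2=1+t^{-2}$ we have $R_t=t^{-2}(D+is)^{-1}(D-is)^{-1}$. The resolvent identity gives
\[
\|R_t-R_t^0\|\leq tb,\qquad \|DR_t-D^0R^0_t\|\leq b,\qquad \|[R_t^0,\partial_j\chi]\|\leq Ct .
\]
As $\|DR_t\|\leq1/t$, it follows that $\|N_t-N_t^0\|\leq Cb$. Moreover,
\[
N_t^0=R_t^0(-2i\nabla\chi\cdot p-\Delta\chi)R^0_t=-2i\nabla\chi\cdot p\,(R_t^0)^2+O(1),
\]
and $p\int_0^{t_0}(R^0_t)^2dt$ has norm at most $\pi/2$. So this range contributes $O(1)$.

It remains to bound $\int_{t_0}^1\langle DR_t\varphi,XR_t\psi\rangle\,dt$ for unit vectors $\varphi,\psi$; the second term in $N_t$ is handled in the same way. For $1\leq j\leq J$ let $P_j=\one(T\leq2^j)$, and let $P_0=0$. On the interval $2^{-j}\leq t\leq2^{1-j}$ we replace $R_t\psi$ by $P_j\psi$. There $|R_t-P_j|\leq C\min\{tT,(tT)^{-1}\}$, and also $\int_0^\infty\|tDR_t\varphi\|^2\,dt/t\leq\frac12$. By the Cauchy--Schwarz inequality and the spectral theorem, the total error is $O(1)$. We are left with
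\[
\sum_{1\leq i\leq j\leq J}\big\langle m_j(D)\varphi,\,X(P_i-P_{i-1})\psi\big\rangle,\qquad m_j(x)=\int_{2^{-j}}^{2^{1-j}}\frac{x\,dt}{1+t^2(1+x^2)} .
\]
Note that $\sum_j|m_j|\leq\pi/2$. We use the dyadic splitting of a triangle \cite{KP}: group the pairs $i<j$ according to the highest binary digit in which $i-1$ and $j-1$ differ. Each group, and also the diagonal $i=j$, is a union of rectangles $I\times I'$ in which the sets $I$ are pairwise disjoint and so are the sets $I'$. By the Cauchy--Schwarz inequality each group contributes at most $\pi/2$. There are at most $2+\log_2J\leq C\log\log b$ groups.
\end{proof}

Next we localize this estimate, by means of the wave group as in \cite{CGT}. Put $\rho=1/10$ and $b_x=e^e+\sup_{\cB_{4\rho}(x)}|B|$.

\begin{lemma}\label{L:2}
For every smooth $A$ and every real $\chi\in C_0^\infty(\R^3)$,
\begin{equation}\label{E:L2}
\|[T_A,\chi]\|\leq C\sup_{x\in\R^3}\Big(\log\log b_x\,\sup_{\cB_{4\rho}(x)}\big(|\nabla\chi|+|\nabla^2\chi|\big)\Big).
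\end{equation}
\end{lemma}

\begin{proof}
The Fourier transform of $\sqrt{1+x^2}$ is smooth away from $0$, and its derivatives decrease rapidly. Hence $\sqrt{1+x^2}=f_1(x)+f_2(x)$, where $\supp\widehat f_1\subset[-\rho,\rho]$ and $f_2$ is a Schwartz function. From $\|[e^{itD_A},\chi]\|\leq|t|\,\|\nabla\chi\|_\infty$ we get $\|[f_2(D_A),\chi]\|\leq C\|\nabla\chi\|_\infty$ for every $A$. So both in \eqref{E:L1} and in \eqref{E:L2} we may replace $T_A$ by $f_1(D_A)$.

Take a smooth partition of unity $(\eta_i)$ with $\supp\eta_i\subset\cB_\rho(x_i)$, such that the balls $\cB_{2\rho}(x_i)$ have bounded overlap. Let $\zeta_i\in C_0^\infty(\cB_{4\rho}(x_i),[0,1])$ be translates of a fixed function, with $\zeta_i=1$ on $\cB_{3\rho}(x_i)$. Define
\[
A_i(x)=\zeta_i(x)\int_0^1sB\big(x_i+s(x-x_i)\big)\times(x-x_i)\,ds,\qquad \chi_i=(\chi-\chi(x_i))\zeta_i .
\]
Then $\|A_i\|_\infty\leq b_{x_i}$, and on $\cB_{3\rho}(x_i)$ we have $A=A_i+\nabla\gamma_i$ for a smooth real $\gamma_i$. By finite propagation speed, for $\varphi\in C_0^\infty$,
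\[
[f_1(D_A),\chi]\eta_i\varphi=e^{i\gamma_i}[f_1(D_{A_i}),\chi_i]e^{-i\gamma_i}\eta_i\varphi ,
\]
and this function is supported in $\cB_{2\rho}(x_i)$. Apply Lemma~\ref{L:1} to each term and sum the squares.
\end{proof}

\begin{lemma}\label{L:3}
If $|dx|/c(x)$ is complete, there are $\chi_n\in C_0^\infty(\R^3,[0,1])$ such that $\chi_n\to1$ pointwise and $\|[T_A,\chi_n]\|\to0$.
\end{lemma}

\begin{proof}
The function $\chi_n^0=\min\{1,\max\{0,2-d/n\}\}$ has compact support, and $|\nabla\chi_n^0|\leq1/(nc)$. Let $\chi_n$ be its convolution with a fixed mollifier supported in $\cB_\rho(0)$. For $y\in\cB_{5\rho}(x)$ we have $c(y)\geq\log\log b_x$, because $9\rho\leq1$. Thus the right side of \eqref{E:L2} is at most $C/n$.
\end{proof}

We now turn to the tools for part ii. The next lemma lets us compute the nonlocal operator $|D_A|$ by local calculations.

\begin{lemma}\label{L:4}
Let $D$ be self-adjoint, $\lambda\in\R\setminus\{0\}$ and $\Phi,\widetilde\Phi\in\Dom D$. Then
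\[
\big\|\,|D|\Phi-|\lambda|\Phi-(\sgn\lambda)\widetilde\Phi\,\big\|\leq3\|(D-\lambda)\Phi-\widetilde\Phi\|+\frac2{|\lambda|}\|(D-\lambda)\widetilde\Phi\| .
\]
\end{lemma}

\begin{proof}
Let $s=\sgn\lambda$, $r=(D-\lambda)\Phi-\widetilde\Phi$ and $\Pi=\one(sD<0)$. Then $|D|\Phi=|\lambda|\Phi+s\widetilde\Phi+sr+2|D|\Pi\Phi$. On the range of $\Pi$ we have $|D-\lambda|\geq\max\{|D|,|\lambda|\}$. Therefore
\[
\|D\Pi\Phi\|\leq\|\Pi(D-\lambda)\Phi\|\leq\|r\|+\|\Pi\widetilde\Phi\|\leq\|r\|+|\lambda|^{-1}\|(D-\lambda)\widetilde\Phi\|.\qedhere
\]
\end{proof}

The large velocity is supplied by the following matrices. For $1\leq l,j\leq n$ let
\[
S_{lj}=\frac1{n\sin\big(\pi(l-j+\frac12)/n\big)},\qquad \mu_j=2^{n+j},
\]
and define the $2n\times2n$ matrices
\[
K=\begin{pmatrix}0&S\\S^T&0\end{pmatrix},\qquad \Lambda={\rm diag}(\lambda_1,\dots,\lambda_{2n})={\rm diag}(\mu_1,\dots,\mu_n,-\mu_1,\dots,-\mu_n),
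\]
\begin{equation}\label{E:G}
G_{lj}=K_{lj}\,\frac{|\lambda_l|-|\lambda_j|}{\lambda_l-\lambda_j}\quad(l\neq j),\qquad G_{jj}=0 .
\end{equation}
Let ${\mathsf e}=(2n)^{-1/2}(1,\dots,1)^T$ and $v_n=\langle{\mathsf e},G{\mathsf e}\rangle$.

\begin{lemma}\label{L:5}
The matrix $K$ has the eigenvalues $1$ and $-1$, each with multiplicity $n$. The matrix $G$ is real symmetric, and $\frac15(\log n-1)\leq v_n\leq n$.
\end{lemma}

\begin{proof}
Summing a geometric series gives $S_{lj}=-\frac in\sum_{r=0}^{n-1}e^{2\pi i(r+\frac12)(l-j+\frac12)/n}$. The vectors $n^{-1/2}(e^{2\pi i(r+\frac12)l/n})_l$ form an orthonormal basis, so $S$ is unitary. Hence $K^2=1$, and $K$ has trace zero. Next,
\[
v_n=\frac1n\sum_{l\neq j}S_{lj}\,\frac{\mu_l-\mu_j}{\mu_l+\mu_j}.
\]
Both factors have the sign of $l-j$ and modulus at most $1$. The first has modulus at least $1/(\pi|l-j+\frac12|)$, and the second at least $1/3$. Thus $v_n\leq n$ and
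\[
v_n\geq\frac1{3\pi}\sum_{q=1}^{n-1}\Big(1-\frac qn\Big)\Big(\frac1{q+\frac12}+\frac1{q-\frac12}\Big)\geq\frac2{3\pi}\sum_{q=1}^{n-1}\Big(\frac1q-\frac1n\Big)\geq\frac{\log n-1}5.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:1}] Part i.\ is Step 1, and Steps 2--6 give part ii.

\medskip\noindent
\textit{\underline{Step 1.} Part i.}
Fix a sign and let $\Psi$ be orthogonal to the range of $H\pm i$. Take $\chi_n$ from Lemma~\ref{L:3} and put $\cK=\supp\chi_n$. For $\varphi\in C_0^\infty$,
\[
\big\langle\chi_n\Psi,(T_A+\one_\cK V\pm i)\varphi\big\rangle=\big\langle\Psi,(H\pm i)\chi_n\varphi-[T_A,\chi_n]\varphi\big\rangle=-\big\langle\Psi,[T_A,\chi_n]\varphi\big\rangle .
\]
By assumption the vectors $(T_A+\one_\cK V\pm i)\varphi$ are dense, and each has norm at least $\|\varphi\|$. Hence $\|\chi_n\Psi\|\leq\|[T_A,\chi_n]\|\,\|\Psi\|$. Letting $n\to\infty$ gives $\Psi=0$.

\medskip\noindent
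\textit{\underline{Step 2.} Slabs and profiles.}
From now on $m=0$, and we write $x=(x_\perp,z)$. The function $b$ is finite and, by \eqref{E:conv}, unbounded. So the numbers $r_n=\inf\{r\geq0: b(r)\geq2^{100n}\}$ are finite and tend to infinity. Put
\[
\ell_n=n^{-2},\qquad z_n=r_n+6\sum_{j<n}\ell_j,\qquad I_n=[z_n,z_{n+1}].
\]
For large $n$ we have $\log\log b\leq2\log n$ on $(r_n,r_{n+1})$. Therefore
\begin{equation}\label{E:slab}
|I_n|\geq6\ell_n,\qquad b\geq2^{100n}\ \text{on }I_n,\qquad \sum_{n\geq2}\frac{|I_n|}{\log n}<\infty .
\end{equation}

We work on $z\geq z_{n_0}$, where $n_0$ is a sufficiently large integer. On the slab $z\in I_n$ we write
\[
Q=2^n,
\]
and we use the following convention: \emph{$X=O(Y)$ and $|X|\lesssim Y$ mean that $|X|\leq Cn^CY$, with $C$ independent of $n$ and $n_0$.} By \eqref{E:slab}, $|I_n|\lesssim1$. All our spinors will be supported in $|x_\perp|\leq1$, so a pointwise bound on a slab implies the same bound in $L^2$ of the slab.

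Choose smooth functions $k,h,\tau$ of $z$ with the following properties on each $I_n$.
\begin{itemize}
\item $k$ increases from $2^{10(n-1)}$ to $Q^{10}$ within $(z_n,z_n+\ell_n)$, it equals $Q^{10}$ on the rest of $I_n$, and $|k'|\lesssim k$.
\item $h$ is compactly supported in $(z_n+\ell_n,z_{n+1})$, and $h=1$ on the interval $I_n'=[z_n+2\ell_n,z_{n+1}-\ell_n]$.
\item $0\leq\tau\leq\pi/2$, $\tau$ is supported in $I_n'$, and $\tau=\pi/2$ on $I_n''=[z_n+3\ell_n,z_{n+1}-2\ell_n]$.
\item Each derivative of $h$ and $\tau$ is $O(1)$.
\end{itemize}
Let $a_n$ be the function equal to $\cos\tau$ between $I_{n-1}''$ and $I_n''$, and zero elsewhere. The $a_n$ are smooth, they have disjoint supports, and $a_n=1$ near $z_n$.

\medskip\noindent
\textit{\underline{Step 3.} A one-dimensional model.}
On $I_n$ we consider smooth functions $u=(u_0,u_1)$ with values in $\C\oplus\C^{2n}$, and the operator
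\[
\cD=p_3\oplus(Kp_3+\Lambda).
\]
We call $u$ \emph{admissible} if $\supp u_1\subset I_n'$ and $|\partial_z^ju|\lesssim Q^j$ for $j=0,1,2$. Since $u_1$ vanishes near the points $z_n$, such functions may extend over several slabs.

We introduce two families of triples $(u,\tilde u,\lambda)$. The first is
\begin{equation}\label{E:slow}
u=\big(a_ne^{i2^nz},0\big),\qquad \tilde u=\big(-ia_n'e^{i2^nz},0\big),\qquad \lambda=2^n .
\end{equation}
For the second, let $\pi_j$ be the coordinate projections in $\C^{2n}$, and put
\[
y=v_n^{-1/2}(\sin\tau)\,{\mathsf e}\quad\text{on }I_n,\qquad Z_j=\sum_{l\neq j}\frac{\pi_l}{\lambda_l-\lambda_j}=O(Q^{-1}).
\]
For $1\leq j\leq2n$ we take
\begin{equation}\label{E:fast}
u=\big(0,\ \pi_jy-Z_jK\pi_jp_3y\big),\qquad \tilde u=0,\qquad \lambda=\lambda_j .
\end{equation}
Since $\pi_jK\pi_j=0$, in this case $(\cD-\lambda_j)u=(0,-KZ_jK\pi_jp_3^2y)$. Hence in both families $u,\tilde u$ are admissible and
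\begin{equation}\label{E:triple}
(\cD-\lambda)u-\tilde u=O(Q^{-1}),\qquad (\cD-\lambda)\tilde u=O(1),\qquad Q\leq|\lambda|\leq Q^2 .
\end{equation}

Summing over all the triples, define
\[
\psi=\sum u,\qquad \eta=\sum\big(|\lambda|u+(\sgn\lambda)\tilde u\big).
\]
In view of Lemma~\ref{L:4}, $\eta$ is a local substitute for $|\cD|\psi$. From \eqref{E:slow}, \eqref{E:fast} and \eqref{E:G},
\[
|\psi_0|=\cos\tau,\qquad \eta_0=p_3\psi_0,\qquad \psi_1=y+O(Q^{-1}),
\]
\[
\eta_1=|\Lambda|\psi_1+\sum_j(|\Lambda|-|\lambda_j|)Z_jK\pi_jp_3y=|\Lambda|\psi_1+Gp_3y .
\]
As $\langle y,Gy\rangle=\sin^2\tau$, the current is almost conserved. That is, at every $z$,
\begin{equation}\label{E:cons}
\im\langle\psi,\eta\rangle=-\tfrac12\big(\cos^2\tau+\sin^2\tau\big)'+O(Q^{-1})=O(Q^{-1}).
\end{equation}
By Lemma~\ref{L:5}, $|\psi|^2\geq1/(2n)$ on $I_n$, and by \eqref{E:slab},
\begin{equation}\label{E:mass}
\int_{z_{n_0}}^\infty|\psi|^2dz\leq\sum_{n\geq n_0}\Big(5\ell_n+\frac{|I_n|}{v_n}+O(2^{-n})\Big)<\infty .
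\end{equation}
Now define the Hermitian matrix function
\[
U=-\frac{\eta\psi^*+\psi\eta^*}{|\psi|^2}+\re\langle\psi,\eta\rangle\,\frac{\psi\psi^*}{|\psi|^4}.
\]
Then $|U|\lesssim Q^2$ and $|U'|\lesssim Q^3$. Outside $I_n'$ only the upper left entry of $U$ is nonzero, and it equals $-2^n$ where $a_n=1$. By \eqref{E:cons},
\begin{equation}\label{E:U}
\eta+U\psi=i\,\im\langle\psi,\eta\rangle\,\frac\psi{|\psi|^2}=O(Q^{-1}).
\end{equation}

\medskip\noindent
\textit{\underline{Step 4.} Matrix potentials from scalar potentials.}
We now imitate the model by plane waves of the operator $\sigma\cdot p-k$. Fix $n$. In this step, coordinates in $\C^{2n}$ refer to an orthonormal basis in which $K={\rm diag}(\one_n,-\one_n)$.

Scalar potentials will only produce matrices with a constant diagonal, so we first double each of the $2n$ channels. Let $\epsilon=2^{-1/2}(1,1)^T$ and $\iota u=(u_0,u_1\otimes\epsilon)\in\C^{1+4n}$. Let
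\[
Y=\begin{pmatrix}Y_0&Y_1^*\\Y_1&Y_2\end{pmatrix}
\]
be one of the two Hermitian matrix functions $0\oplus\Lambda$ and $U$, and put
\[
\widetilde Y=Y_0\,\one+h\begin{pmatrix}0&(Y_1\otimes\epsilon)^*\\Y_1\otimes\epsilon&(Y_2-Y_0)\otimes\sigma_1\end{pmatrix}.
\]
All diagonal entries of $\widetilde Y$ equal $Y_0$. Since $\sigma_1\epsilon=\epsilon$ and $\supp Y_1\subset I_n'$, we have $\widetilde Y\iota u=\iota Yu$ for admissible $u$.

Label the coordinates of $\C^{1+4n}$ by $\alpha=0,\dots,4n$, so that $K=1$ on the channels $1\leq\alpha\leq2n$ and $K=-1$ on the channels $\alpha>2n$. Set
\[
\theta_\alpha=\begin{cases}\alpha/Q,&\alpha\leq2n,\\ \pi+\alpha/Q,&\alpha>2n,\end{cases}\qquad
\xi_\alpha=k(\sin\theta_\alpha,0,\cos\theta_\alpha),\qquad
e_\alpha=\begin{pmatrix}\cos(\theta_\alpha/2)\\ \sin(\theta_\alpha/2)\end{pmatrix}.
\]
Let $\phi_0$ be a primitive of $k(z)$, the same for all slabs. For $\alpha\neq0$ let $\phi_\alpha=\xi_\alpha\cdot x$; these phases are used only on $\supp h$, where $k=Q^{10}$. Thus $\nabla\phi_\alpha=\xi_\alpha$ and $(\sigma\cdot\xi_\alpha)e_\alpha=ke_\alpha$. For $\alpha\neq\beta$,
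\begin{equation}\label{E:angles}
|\langle e_\alpha,e_\beta\rangle|=\Big|\cos\frac{\theta_\alpha-\theta_\beta}2\Big|\geq\frac1{4Q},\qquad \Big|\sin\frac{\theta_\alpha-\theta_\beta}2\Big|\geq\frac1{4Q}.
\end{equation}
Fix $g\in C_0^\infty(\{|x_\perp|<1\})$. We define a spinor and a real scalar potential by
\begin{equation}\label{E:Ww}
\cW u=g(x_\perp)\sum_\alpha(\iota u)_\alpha\,e^{i\phi_\alpha}e_\alpha,\qquad
w[Y]=Y_0+\sum_{\alpha\neq\beta}\frac{\widetilde Y_{\alpha\beta}}{\langle e_\alpha,e_\beta\rangle}\,e^{i(\phi_\alpha-\phi_\beta)} .
\end{equation}
Both are smooth across the ends of the slabs, where $h=0$. We have $|w[Y]|\lesssim Q^3$ and $|\nabla w[Y]|\lesssim kQ^3$. The first components of distinct $\xi_\alpha$ differ by at least $Q^9/2$. After integrating by parts in $x_1$ in the cross terms, we get
\begin{equation}\label{E:norm}
\int|\cW u|^2\,dx_\perp\leq C|u(z)|^2 ,
\end{equation}
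where $C$ depends only on $g$.

By an \emph{off-shell wave} we mean a spinor $\Phi=fe^{i\phi}e$ with the following properties. The function $f$ is smooth and scalar, $e$ is a constant unit vector, $|\nabla\phi|\leq3k$, and
\begin{equation}\label{E:off}
(\sigma\cdot\nabla\phi-k)e=Ee,\qquad Q^7\lesssim|E|\leq4k,\qquad |f|\lesssim Q^3,\qquad|\nabla f|\lesssim Q^4 .
\end{equation}
We also require that either $E$ is constant on $\supp f$, or $E=-2k(z)$. We claim that, for admissible $u$, on each slab
\begin{align}
w[Y]\,\cW u&=\cW(Yu)+\text{a sum of $O(1)$ off-shell waves},\label{E:pot}\\
(\sigma\cdot p-k)\cW u&=\cW\big((p_3\oplus Kp_3)u\big)+\text{a sum of $O(1)$ off-shell waves}+O(Q^{-1}).\label{E:kin}
\end{align}
The waves in \eqref{E:pot} are supported in $\supp h$ and have constant $E$.

To prove \eqref{E:pot}, multiply out the sums in \eqref{E:Ww}. Apart from $Y_0\cW u$, we obtain terms indexed by $\alpha\neq\beta$ and $\gamma$, with momentum $\xi=\xi_\alpha-\xi_\beta+\xi_\gamma$ and spinor $e_\gamma$. If $\gamma=\beta$, then $\xi=\xi_\alpha$. The component of this term along $e_\alpha$ is $g\widetilde Y_{\alpha\beta}(\iota u)_\beta e^{i\phi_\alpha}e_\alpha$, and the orthogonal component is off-shell with $E=-2k$. The components along $e_\alpha$, together with $Y_0\cW u$, add up to $\cW(Yu)$. If $\gamma\neq\beta$, then
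\[
|\xi|^2-k^2=2(\xi_\alpha-\xi_\beta)\cdot(\xi_\gamma-\xi_\beta)=8k^2\sin\frac{\theta_\alpha-\theta_\beta}2\,\sin\frac{\theta_\gamma-\theta_\beta}2\,\cos\frac{\theta_\alpha-\theta_\gamma}2 .
\]
By \eqref{E:angles}, both eigenvalues $\pm|\xi|-k$ of $\sigma\cdot\xi-k$ have modulus at least $k/(32Q^3)=Q^7/32$. So this term splits into two off-shell waves. The bounds on $f$ follow from \eqref{E:angles}, from $|Y|\lesssim Q^2$, $|Y'|\lesssim Q^3$, and from admissibility.

To prove \eqref{E:kin}, let $F=g\,(\iota u)_\alpha$. Then $(\sigma\cdot p-k)(Fe^{i\phi_\alpha}e_\alpha)=e^{i\phi_\alpha}(\sigma\cdot pF)e_\alpha$. The component orthogonal to $e_\alpha$ is off-shell with $E=-2k$. The component along $e_\alpha$ has the coefficient
\[
\sin\theta_\alpha\,p_1F+\cos\theta_\alpha\,p_3F=\pm p_3F+O(Q^{-1}),
\]
with the plus sign for $\alpha\leq2n$ and the minus sign otherwise. Here we used $\sin\theta_\alpha=O(Q^{-1})$ and $\cos\theta_\alpha=\pm1+O(Q^{-2})$. This proves the claim.

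Put $W=-k+w[0\oplus\Lambda]$. Then $-2k\leq W\leq-k/2$. By \eqref{E:off}, every off-shell wave satisfies
\begin{equation}\label{E:corr}
\Phi/E=O(Q^{-4}),\qquad (\sigma\cdot p+W)(\Phi/E)=\Phi+O\big((Q^4+Q^3Q^3)/Q^7\big)=\Phi+O(Q^{-1}).
\end{equation}
For admissible $u$, let $\cW_1u=\cW u-\sum\Phi/E$. The sum runs over the off-shell waves in \eqref{E:kin}, and those in \eqref{E:pot} for $Y=0\oplus\Lambda$. Near the ends of the slabs the only such wave is the one with $\alpha=0$ in \eqref{E:kin}, so $\cW_1u$ is smooth there as well. We obtain
\begin{equation}\label{E:el}
\cW_1u=\cW u+O(Q^{-4}),\qquad (\sigma\cdot p+W)\cW_1u=\cW\cD u+O(Q^{-1}),\qquad|\nabla\cW_1u|\lesssim k .
\end{equation}

\medskip\noindent
\textit{\underline{Step 5.} The scalar potential $W$ from a magnetic field.}
Let $\vartheta(z)$ be a primitive of $-k^6$, and let $\nu=(\cos\vartheta,\sin\vartheta,0)$. Choose a cut-off $\zeta$ with $|\nabla\zeta|\lesssim1$, supported in $\{|x_\perp|\leq2,\ z>z_{n_0}\}$ and equal to $1$ on $\{|x_\perp|\leq1,\ z\geq z_{n_0+1}\}$. The potentials in the theorem are
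\begin{equation}\label{E:AV}
A=\zeta\,k^3|W|^{1/2}\,\nu,\qquad V=\zeta\,w[U].
\end{equation}
They are smooth and do not depend on $g$. On $I_n$ we have $|B|\lesssim k^{19/2}\leq Q^{95}$. Hence, by \eqref{E:slab}, $|B(x)|\leq2^{100n}\leq b(|x|)$ if $n_0$ is large. We now fix $n_0$.

For a spinor $\Phi$ supported where $\zeta=1$, put
\[
\cM\Phi=\Phi+k^{-3}|W|^{1/2}(\sigma\cdot\nu)\Phi .
\]
We have $\sigma_3\,p_3(\sigma\cdot\nu)=-\vartheta'\sigma\cdot\nu=k^6\sigma\cdot\nu$ and $(\sigma\cdot\nu)^2=1$. Consequently the terms of size $k^3|W|^{1/2}$ in $D_A\cM\Phi$ cancel, and
\[
D_A\cM\Phi=(\sigma\cdot p+W)\Phi+\sum_{j=1}^3\sigma_j(\sigma\cdot\nu)\,p_j\big(k^{-3}|W|^{1/2}\Phi\big).
\]
So if $|\Phi|\lesssim1$ and $|\nabla\Phi|\lesssim k$, then
\begin{equation}\label{E:mag}
\cM\Phi=\Phi+O(k^{-5/2}),\qquad D_A\cM\Phi=(\sigma\cdot p+W)\Phi+O(k^{-3/2}).
\end{equation}
With $\cJ=\cM\cW_1$, we conclude from \eqref{E:el} and \eqref{E:mag} that, for admissible $u$ supported in $z\geq z_{n_0+1}$,
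\begin{equation}\label{E:J}
\cJ u=\cW u+O(Q^{-4}),\qquad D_A\cJ u=\cW\cD u+O(Q^{-1}).
\end{equation}

\medskip\noindent
\textit{\underline{Step 6.} A vector that carries current to infinity.}
Let $N>n_0$. Let $\omega(z)$ increase smoothly from $0$ to $1$ within $(z_N,z_N+\ell_N)$, with each derivative bounded by a power of $N$. Keep only the triples \eqref{E:slow} and \eqref{E:fast} with $n\geq N$, and replace $a_N$ by $\omega a_N$ in \eqref{E:slow}. Then \eqref{E:triple} still holds, and $\psi,\eta$ are replaced by $\psi_N=\omega\psi$ and $\eta_N=\omega\eta+s_N$, where
\[
s_N=\big(-i\omega'e^{i2^Nz},0\big).
\]
By \eqref{E:U},
\begin{equation}\label{E:source}
\eta_N+U\psi_N=s_N+O(Q^{-1}).
\end{equation}

For each triple, $\cJ u$ and $\cJ\tilde u$ belong to $C_0^\infty$. By \eqref{E:triple} and \eqref{E:J},
\[
(D_A-\lambda)\cJ u-\cJ\tilde u=O(Q^{-1}),\qquad (D_A-\lambda)\cJ\tilde u=O(1).
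\]
Since $Q\leq|\lambda|\leq Q^2$, Lemma~\ref{L:4} gives
\begin{equation}\label{E:T1}
\big\|\,|D_A|\cJ u-\cW\big(|\lambda|u+(\sgn\lambda)\tilde u\big)\big\|\lesssim Q^{-1}.
\end{equation}
The norm here is that of $L^2(\R^3)^2$, not only of one slab.

By \eqref{E:pot}, $V\cW\psi_N=\cW(U\psi_N)+\sum\Phi$, where the $\Phi$ are off-shell waves with constant $E$. To each of them we associate $\Theta=-\cM(\Phi/|E|)\in C_0^\infty$. By \eqref{E:corr} and \eqref{E:mag},
\[
\Theta=O(Q^{-4}),\qquad (D_A-E)\Theta=O(Q^{-1}),\qquad |E|\Theta=-\Phi+O(Q^{-1}).
\]
Lemma~\ref{L:4}, with $\widetilde\Phi=0$, gives
\begin{equation}\label{E:T2}
\big\|\,|D_A|\Theta+\Phi\,\big\|\lesssim Q^{-1}.
\end{equation}

Define
\[
\Psi=\sum\cJ u+\sum\Theta .
\]
On each slab there are $O(1)$ terms, and $\Psi=\cW\psi_N+O(Q^{-4})$. By \eqref{E:mass} and \eqref{E:norm}, the series converges in $L^2$ when its terms are grouped by $n$, and $\|\Psi\|$ is bounded uniformly in $N$. Since $|V|\lesssim Q^3$,
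\begin{equation}\label{E:VPsi}
V\Psi=\cW(U\psi_N)+\sum\Phi+O(Q^{-1}).
\end{equation}

Let $\varphi\in C_0^\infty$. We compute $\langle\Psi,|D_A|\varphi\rangle$ term by term, using \eqref{E:T1} and \eqref{E:T2}. The main terms form a locally finite sum, and the errors form an absolutely convergent series in $L^2$. Adding \eqref{E:VPsi}, we see that the waves $\Phi$ cancel, and \eqref{E:source} yields
\[
\langle\Psi,H\varphi\rangle=\langle\cW s_N+F_N,\varphi\rangle,\qquad \|F_N\|\leq C\sum_{n\geq N}n^C2^{-n}.
\]
Hence $\Psi\in\Dom H^*$ and $H^*\Psi=\cW s_N+F_N$. The norm of $\cW s_N$ grows at most like a power of $N$, while $\|\Psi-\cW\psi_N\|$ and $\|F_N\|$ are exponentially small. Therefore, as $N\to\infty$,
\begin{equation}\label{E:flux}
\im\langle\Psi,H^*\Psi\rangle=-\|g\|^2\int\omega\omega'\,dz+o(1)=-\tfrac12\|g\|^2+o(1).
\end{equation}
Thus $H^*$ is not symmetric, and $H$ is not essentially self-adjoint.

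Finally, $\Psi$ depends linearly on $g$, and the error in \eqref{E:flux} is uniform on the unit sphere of any finite-dimensional space of functions $g$. So the form $\im\langle\Psi,H^*\Psi\rangle$ is negative definite on subspaces of $\Dom H^*$ of arbitrarily large dimension. By von Neumann's decomposition of $\Dom H^*$ \cite[Section X.1]{RS}, $\ker(H^*+i)$ is infinite-dimensional.
\end{proof}

\section{Consequences}\label{S:3}

The two parts of Theorem~\ref{T:1} combine into an exact analogue of Chernoff's test \eqref{E:Ch}.

\begin{corollary}\label{C:1}
Let $m\geq0$ and let $b:[0,\infty)\to[e^e,\infty)$ be nondecreasing. The operator $H$ is essentially self-adjoint for all smooth $A$ with $|B(x)|\leq b(|x|)$ and all $V\in L^\infty_{\rm loc}$ if and only if
\[
\int^\infty\frac{dr}{\log\log b(r)}=\infty .
\]
\end{corollary}

\begin{proof}
We have $c(x)\leq\log\log(2b(|x|+1))\leq2\log\log b(|x|+1)$. So the divergence of the integral implies completeness, and Theorem~\ref{T:1}i.\ applies. The converse is Theorem~\ref{T:1}ii.
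\end{proof}

Completeness is weaker than a growth bound. For instance, it is enough to control the field on a sequence of shells.

\begin{corollary}\label{C:2}
Assume that $|B|\leq b_j$ on the disjoint shells $\{R_j-1\leq|x|\leq R_j+L_j+1\}$, where $b_j\geq e^e$, $L_j>0$ and $\sum_jL_j/\log\log b_j=\infty$. Then $H$ is essentially self-adjoint for every $V\in L^\infty_{\rm loc}$, whatever the field between the shells.
\end{corollary}

\begin{proof}
A path that crosses $\{R_j\leq|x|\leq R_j+L_j\}$ has length at least $L_j/(2\log\log b_j)$ there, in the metric $|dx|/c(x)$.
\end{proof}

Calder\'on's theorem \cite{Ca} bounds $[\sqrt{-\Delta},\chi]$ by the Lipschitz constant of $\chi$. In the presence of spin and a magnetic field this fails, and the loss in Lemma~\ref{L:1} cannot be reduced.

\begin{corollary}\label{C:3}
Let $m=1$.
\begin{itemize}
\item[i.] There is a smooth $A$ for which no constant $C$ satisfies
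\[
\|[T_A,\chi]\|\leq C\big(\|\nabla\chi\|_\infty+\|\nabla^2\chi\|_\infty\big)\quad\text{for all real }\chi\in C_0^\infty(\R^3).
\]
\item[ii.] In \eqref{E:L1}, the factor $\log\log b$ cannot be replaced by any nondecreasing function $\kappa(b)\geq1$ with $\kappa(b)=o(\log\log b)$.
\end{itemize}
\end{corollary}

\begin{proof}
For i., take $A$ and $V$ from Theorem~\ref{T:1}ii. If the inequality held, we could carry out Step~1 with $\chi_n(x)=\chi(x/n)$, and $H$ would be essentially self-adjoint.

For ii., suppose that \eqref{E:L1} holds with $\kappa$. Then so does \eqref{E:L2}. Let $b(r)$ be nondecreasing with $\int^\infty dr/\kappa(2b(r))=\infty$, and let $|B(x)|\leq b(|x|)$. The proof of Lemma~\ref{L:3} goes through with
\[
d(x)=\int_0^{|x|}\frac{dr}{\kappa(2b(r+1))},
\]
so $H$ is essentially self-adjoint for all $V\in L^\infty_{\rm loc}$. Now choose $b_j\uparrow\infty$ with $\kappa(2b_j)\leq2^{-j}\log\log b_j$, and let $b=b_j$ on consecutive intervals of length $\kappa(2b_j)$. Then $\int^\infty dr/\kappa(2b)=\infty$, while \eqref{E:conv} holds. This contradicts Theorem~\ref{T:1}ii.
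\end{proof}

\section{Applications to Hamiltonians of relativistic quantum mechanics}\label{S:4}

We close with three situations in which Theorem~\ref{T:1} or its proof applies.

\begin{example}[An atom in external fields]
Let $V=-\gamma/|x|+V_1$, with $|\gamma|\leq1/2$ and $V_1\in L^\infty_{\rm loc}$. Given a compact set $\cK$, take $\zeta\in C_0^\infty(\R^3,[0,1])$ equal to $1$ on $\cK$. We use Hardy's inequality, the pointwise bound $|\nabla|f||\leq|(p-A)f|$ and the identity $(p-A)^2=D_A^2+\sigma\cdot B$. They give
\[
\big\|\one_\cK|x|^{-1}\varphi\big\|\leq2\|(p-A)\zeta\varphi\|\leq2\|D_A\zeta\varphi\|+C_\cK\|\varphi\|\leq2\|T_A\varphi\|+C_\cK'\|\varphi\| .
\]
Hence $\|\one_\cK V\varphi\|\leq\|T_A\varphi\|+C\|\varphi\|$, and $T_A+\one_\cK V$ is essentially self-adjoint by W\"ust's theorem \cite[Theorem X.14]{RS}. By Theorem~\ref{T:1}i., $H$ is essentially self-adjoint as soon as $|dx|/c(x)$ is complete. This covers all magnetic fields of polynomial or exponential growth, together with arbitrary locally bounded electric potentials and Zeeman terms.
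\end{example}

\begin{example}[Several particles]
Consider $\sum_{j=1}^NT_A^{(j)}+V(x^{(1)},\dots,x^{(N)})$ on $C_0^\infty(\R^{3N})^{2^N}$, where $T_A^{(j)}$ acts on the $j$-th particle and $V$ is Hermitian and locally bounded. The kinetic energy is essentially self-adjoint, being a sum of essentially self-adjoint operators acting on different tensor factors. If $|dx|/c(x)$ is complete, its commutator with $\prod_j\chi_n(x^{(j)})$ has norm at most $N\|[T_A,\chi_n]\|$, where $\chi_n$ is given by Lemma~\ref{L:3} and $m=1$. So Step~1 applies, and the $N$-particle operator is essentially self-adjoint, for $m=1$ and hence for all $m\geq0$.
\end{example}

\begin{example}[The Dirac operator and its modulus]
Let $\mathbb D_A=\alpha\cdot(p-A)+m\beta$ be the four-component Dirac operator. In the standard representation, $|\mathbb D_A|=T_A\oplus T_A$. For the fields of Theorem~\ref{T:1}ii., the operator $\mathbb D_A+V$ is essentially self-adjoint \cite{Ch1}, while $|\mathbb D_A|+V$ is not. So reversing the sign of the negative kinetic energies can destroy the uniqueness of the dynamics.

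Let $m=1$. For every $s<1$, the resolvent representation of the sign function bounds $|\mathbb D_A|^s[\sgn\mathbb D_A,\chi]$ by $C_s\|\nabla\chi\|_\infty$, uniformly in $A$; compare \cite{MS,KMS}. Since
\[
[|\mathbb D_A|,\chi]=\mathbb D_A[\sgn\mathbb D_A,\chi]+[\mathbb D_A,\chi]\sgn\mathbb D_A ,
\]
Corollary~\ref{C:3}i.\ shows that this bound is false at the endpoint $s=1$.

The magnetic field enters the construction only in Step~5. If we omit $\cM$ and cut off $W$ by $\zeta$, the same proof gives smooth real potentials $W$ and $V$ for which $|\sigma\cdot p+W|+V$ is not essentially self-adjoint. The phenomenon therefore also occurs when the modulus is taken in an external electric field.
\end{example}

\end{document}
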